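\documentstyle[12pt,preprint,aps]{revtex}
\begin{document}
\title{Sharp Error and Threshold Laws for the Quasi-Homogeneous Dynamical Structure Factor of Trapped Bose Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quasi-homogeneous, or Thomas-Fermi, approximation replaces the discrete scattering spectrum of a trapped condensate by a smooth line between two thresholds. We determine its error within Bogoliubov theory, for any three-dimensional harmonic trap. We prove that the fraction of the $f$-sum in an arbitrary frequency interval differs from its Thomas-Fermi value by at most a constant times $\epsilon=(qR)^{-1}(1+q^2/2m\mu)$, where $q$ is the momentum transfer, $R$ the condensate radius and $\mu$ the chemical potential. The bound is uniform from the phonon regime to the free-particle regime, and its order is optimal. We also calculate the limiting line shapes at both thresholds, where the Thomas-Fermi formula fails, and the weight that lies beyond each. The shapes are given by Airy and parabolic cylinder functions, and their widths are parametrically larger than the trap frequency.
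\end{abstract}

\narrowtext

\section{Introduction}

Bragg spectroscopy \cite{Sten,SK} has made the dynamical structure factor $S({\bf q},\omega)$ a standard probe of atomic Bose condensates. The data are commonly analyzed with the quasi-homogeneous formula of Timmermans and Tommasini \cite{TT}, which averages the response of a uniform gas over the density profile. Consider $N_0$ condensed atoms of mass $m$, at chemical potential $\mu$ and temperature $T$, in the trap $\frac{m}{2}\sum_i\omega_i^2r_i^2$. With $\hbar=k_B=1$ and the recoil energy $E_r=q^2/2m$, the formula reads, for $\omega>0$,
\begin{equation}
S_{TF}=\frac{N_0}{\mu}\,\frac{p_{TF}(\nu)}{1-e^{-\omega/T}},\qquad
p_{TF}(\nu)=\frac{15}{4}\,\nu\sqrt{1-\nu},\qquad
\nu=\frac{\omega^2-E_r^2}{2E_r\mu}.
\label{e:tf}
\end{equation}
It vanishes outside $0<\nu<1$. Negative frequencies follow from detailed balance.

Several authors have gone beyond (\ref{e:tf}). The discrete spectrum has been treated in the hydrodynamic limit \cite{WG}, and by the WKB method in spherical traps \cite{CGS}, recently also for Fermi superfluids \cite{Beane}. Numerical work and experiments show departures from (\ref{e:tf}) \cite{Bru,Bla,Stein}. The closest work is that of Zambelli, Pitaevskii, Stamper-Kurn and Stringari \cite{Zam}. They argued that (\ref{e:tf}) requires both $qR$ and the Born parameter ${\cal B}=qR\mu/E_r$ to be large, and for $E_r\gg\mu$ they included Doppler broadening through an eikonal approximation. To our knowledge, this literature gives neither a bound on the error of (\ref{e:tf}) nor the limiting line shapes at its thresholds.

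In this paper we derive both from the Bogoliubov equations, with no further approximation. The small parameter is
\begin{equation}
\epsilon=h\left(k+\frac1k\right)=\frac{1}{qR}+\frac{1}{\cal B},\qquad
h=\frac{\omega_q}{2\mu},\qquad k=\sqrt{\frac{E_r}{\mu}},
\label{e:eps}
\end{equation}
where $\omega_q^2=\sum_i\omega_i^2q_i^2/q^2$ and $R=\sqrt{2\mu/m}/\omega_q$.

As in Refs.~\cite{TT,Zam}, we consider the part of $S$ in which one quasi-particle is created or absorbed:
\begin{equation}
S({\bf q},\omega)=\sum_j|m_j|^2\left[(1+n_j)\,\delta(\omega-E_j)+n_j\,\delta(\omega+E_j)\right].
\end{equation}
Here $E_j$ are the Bogoliubov energies, $m_j$ the matrix elements of the density, and $n_j$ the Bose occupation numbers. A sum of delta functions cannot be compared with (\ref{e:tf}) point by point, so we study the accumulated fraction of the $f$-sum,
\begin{equation}
F(\nu)=\frac{1}{N_0E_r}\sum_{j:\ \nu(E_j)\le\nu}E_j|m_j|^2 .
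\label{e:F}
\end{equation}
This function determines $S$ at every temperature, since $S$ is given exactly by the first formula in (\ref{e:tf}) with $p=dF/d\nu$ in place of $p_{TF}$. Its Thomas-Fermi value is $F_{TF}=\int_{-\infty}^\nu p_{TF}$. The results are collected in Eqs.~(\ref{e:bound}) and (\ref{e:up})--(\ref{e:weights}).

\section{Trapped BEC in the Bogoliubov approximation}

Throughout, $\epsilon$ is small, and hence so is $h\le\epsilon/2$. The letter $C$ denotes constants that depend only on an upper bound for the ratios $\omega_i/\omega_j$, unless stated otherwise. They do not depend on $k$.

\subsection{The spectral problem}

We measure energies in units of $\mu$ and use the coordinates $x_i=r_i\omega_i\sqrt{m/2\mu}$. The local chemical potential is then $a=1-|x|^2$. The kinetic energy is ${\cal T}=h^2Q(-i\nabla)$, where $Q$ is a quadratic form with eigenvalues $\omega_i^2/\omega_q^2$. The condensate wave function is proportional to the positive decaying solution of the Gross-Pitaevskii equation
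\begin{equation}
({\cal T}+W)\phi=0,\qquad W=\phi^2-a .
\end{equation}
Put ${\cal N}=\int\phi^2d^3x$, $L_-={\cal T}+W$ and $L_+=L_-+2\phi^2$. The sums and differences $f_j^\pm$ of the two Bogoliubov amplitudes can be chosen real, and satisfy \cite{Zam}
\[
L_\pm f_j^\pm=\frac{E_j}{\mu}f_j^\mp,\qquad \int f_j^+f_l^-=\delta_{jl},\qquad
|m_j|^2=\frac{N_0}{\cal N}\left|\int f_j^+\phi\,e^{i{\bf q}\cdot{\bf r}}d^3x\right|^2 .
\]
The operator $L_-$ is non-negative, with kernel $\phi$. On functions modulo $\phi$, the product $L_+L_-$ is self-adjoint for the scalar product $\int f^*L_-g$, being unitarily equivalent to $L_-^{1/2}L_+L_-^{1/2}$ on $\phi^\perp$. The functions $(\mu/E_j)^{1/2}f_j^-$ form an orthonormal eigenbasis, with eigenvalues $(E_j/\mu)^2$.

We write functions as $e^{i{\bf q}\cdot{\bf r}}b(x)$, and rotate $x$ so that the vector with components $\omega_iq_i$ points along $z$. On the envelope $b$, the operator $L_-$ acts as $k^2(1+Y)$, with
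\[
Y=k^{-2}\left(-2ikh\,\partial_z+{\cal T}+W\right).
\]
The operator $(L_+L_--k^4)/2k^2$, whose eigenvalues are the $\nu(E_j)$, acts as
\begin{equation}
M=\phi^2+(k^2+\phi^2)Y+\frac{k^2}{2}Y^2 .
\label{e:M}
\end{equation}
It is self-adjoint for $\langle b,b'\rangle=\int b^*(1+Y)b'$. We denote the corresponding norm by $\|\cdot\|$, and the ordinary $L^2$ norm by $\|\cdot\|_2$. For a real function $\chi$, integration by parts gives
\begin{equation}
\|\chi\phi\|^2=\int\phi^2\left[\chi^2+(h/k)^2Q(\nabla\chi)\right].
\label{e:norm}
\end{equation}
In particular $\|\phi\|^2={\cal N}$. Expanding the envelope $\phi$ in the eigenbasis, we obtain
\begin{equation}
{\cal N}F(\nu)=\|\theta(\nu-M)\phi\|^2 ,
\label{e:spec}
\end{equation}
where $\theta$ is the step function, with $\theta(0)=1$.

\subsection{The condensate}

Let $\delta=h^{2/3}$, the thickness of the surface layer \cite{DPS}, and let $a_\pm=\max(\pm a,0)$. We need two estimates, for a sufficiently large constant $A$:
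\begin{eqnarray}
&&\phi^2\le\delta\ln\left(1+e^{a/\delta+A}\right)\quad\mbox{everywhere},
\label{e:c1}\\
&&|\partial^\alpha\phi|\le C_\alpha a^{1/2-|\alpha|},\qquad
|\partial^\alpha W|\le C_\alpha h^2a^{-2-|\alpha|}\quad\mbox{for }a\ge A\delta .
\label{e:c2}
\end{eqnarray}
Estimates of this type are known for radial and for planar traps \cite{GP,KS}. We include a proof that covers the present case.

Let $w^2$ be the right side of (\ref{e:c1}). Then $w^2-a\ge\max(A\delta,a_-)$, while differentiation gives $|{\cal T}w|\le C\delta(2+a_-)w$. Hence ${\cal T}w+(w^2-a)w\ge0$ for large $A$ and small $\delta$. At a positive maximum of $\phi-w$ we would have
\[
0\le{\cal T}(\phi-w)\le-(\phi-w)(\phi^2+\phi w+w^2-a)<0 .
\]
This is impossible, which proves (\ref{e:c1}).

Next take a point $x_0$ with $a(x_0)=d$ and $d/\delta$ large. On the cube of side $d/4$ centered at $x_0$, aligned with the trap axes, we have $a\ge d/3$. Let $e$ be the product of cosines that equals 1 at $x_0$ and vanishes on the faces. It satisfies ${\cal T}e=\lambda e$, with $\lambda\le Ch^2/d^2\le d/6$. Let $c$ be the largest number such that $ce\le\phi$ in the cube. At a point of contact ${\cal T}\phi\le\lambda\phi$, that is, $\phi^2\ge a-\lambda\ge d/6$. Therefore $\phi^2(x_0)\ge c^2\ge d/6$.

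Now set $x=x_0+dX$, $\phi=d^{1/2}U$ and $\kappa=hd^{-3/2}$. On $|X|<1/4$ the function $U$ lies between two positive constants, and $\kappa^2Q(\nabla)U=(U^2-a/d)U$. Solving by powers of $\kappa^2$ gives an approximation $U_n=(a/d)^{1/2}+O(\kappa^2)$, with bounded derivatives, such that
\[
\left[\kappa^2Q(\nabla)-(U^2+UU_n+U_n^2-a/d)\right](U-U_n)=O(\kappa^{2n+2}).
\]
The coefficient in parentheses has a positive lower bound. The maximum principle, with barriers that decay exponentially on the scale $\kappa$, gives $U-U_n=O(\kappa^{2n+2})$ on $|X|<1/8$. Local elliptic estimates on the scale $\kappa$ lose one factor $\kappa$ per derivative. Since $n$ is arbitrary, all derivatives of $U$ are bounded. With $W=-{\cal T}\phi/\phi$, this proves (\ref{e:c2}).

From (\ref{e:c1}) and (\ref{e:c2}) we also have
\begin{equation}
|\phi^2-a_+|\le C\delta,\qquad \int|\phi^2-a_+|\le Ch^{4/3},\qquad
{\cal N}=\frac{8\pi}{15}+O(h^{4/3}).
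\label{e:c3}
\end{equation}

\subsection{Which region scatters at which frequency}

Introduce $\xi=-i\epsilon\nabla$, $\gamma=(1+k^2)^{-1}$ and $y=2\xi_z+\gamma Q(\xi)$. Since $h/k=\gamma\epsilon$, we have $Y=\gamma y+W/k^2$. Equation (\ref{e:M}) becomes
\begin{equation}
M=H(x,\xi)+{\cal R},\qquad
H=a+(1-\gamma+\gamma a)\,y+\frac{\gamma(1-\gamma)}{2}\,y^2 ,
\label{e:H}
\end{equation}
where
\[
{\cal R}=2W+\frac{\phi^2W}{k^2}+\frac{W^2}{2k^2}+\frac\gamma2(3Wy+yW).
\]
The operator $H$ depends on $k$ only through $\gamma\in(0,1)$, which is why our estimates are uniform in the momentum transfer. In the region $a\ge\epsilon^{3/5}$, Eq.~(\ref{e:c2}) applies. There ${\cal R}$ is a polynomial in $\xi$ whose coefficients have derivatives $O(\epsilon^2a^{-2-|\alpha|})$. For $b$ supported in this region, $\|b\|\le C(\|b\|_2+\|\epsilon\nabla b\|_2)$.

Consider such a function $b$, supported in a set of volume $\Omega$ on which $|a-u_0|\le w$. Suppose that on this set, for some length $r$ with $\epsilon\le r\le Ca$,
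\[
|\partial^\alpha b|\le CBr^{-|\alpha|},\qquad |\partial^\alpha(a-u_0)|\le Cwr^{-|\alpha|}\qquad(|\alpha|\le5).
\]
Let $\Pi$ be a spectral projector of $M$ on which $|M-u_0|\ge w+\Delta$, with $\Delta\ge w/C$. As in the perturbation theory of spectral subspaces \cite{DK}, we iterate the identity $\Pi b=(M-u_0)^{-1}\Pi[(a-u_0)b+(M-a)b]$, and find
\[
\Pi b=\sum_{j\ge0}(M-u_0)^{-j-1}\,\Pi\,(M-a)(a-u_0)^jb .
\]
Every term of $H-a$ contains a factor $\xi$, and $\epsilon^2/a^2\le C\epsilon/r$. Hence
\[
\|(M-a)(a-u_0)^jb\|\le C(1+j)^5w^jB\,\Omega^{1/2}\epsilon/r .
\]
The remainder of the iteration tends to zero geometrically, and summation gives
\begin{equation}
\|\Pi b\|\le CB\,\Omega^{1/2}\frac{\epsilon}{r\Delta}.
\label{e:loc}
\end{equation}

Fix a smooth function $0\le\zeta\le1$, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. Define a skin $\phi_d=\zeta(a/d)\phi$ and a core $\tilde\phi_d=\zeta(|x|^2/d)\phi$. By (\ref{e:norm}) and (\ref{e:c1}), $\|\phi_d\|\le Cd$ for $d\ge\epsilon^{3/5}$.

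For a shell $\phi_{2d}-\phi_d$ we can take $r=d$, $B=d^{1/2}$ and $\Omega\le Cd$, so that (\ref{e:loc}) gives $C\epsilon/\Delta$. For a shell $\tilde\phi_{2d}-\tilde\phi_d$ we can take $r=d^{1/2}$, $B=1$ and $\Omega\le Cd^{3/2}$, which gives $C\epsilon d^{1/4}/\Delta$. Summing over dyadic shells, we obtain
\begin{eqnarray}
\|\theta(d/2-M)(\phi-\phi_d)\|&\le&C\epsilon/d ,
\label{e:l1}\\
\|\theta(M-4d)\phi_d\|&\le&Cd'+C(\epsilon/d)\ln(2d/d'),
\label{e:l2}\\
\|\theta(M-1+d/2)(\phi-\tilde\phi_d)\|&\le&C\epsilon d^{-3/4}+C\epsilon^{3/5}.
\label{e:l3}
\end{eqnarray}
The first two hold for $\epsilon^{3/5}\le d'\le d$. In (\ref{e:l2}) the shells stop at depth of order $d'$, and the remaining skin is bounded by its norm. The third holds for $\epsilon^{2/3}\le d\le1/16$. To obtain it, use core shells up to a scale in $[1/16,1/8)$, and treat $\phi_{1/8}$ by (\ref{e:l2}) with $d'=\epsilon^{3/5}$. The piece in between contributes $O(\epsilon)$ by (\ref{e:loc}).

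\section{Error of the Thomas-Fermi Dynamical Structure Factor}

For $\nu\le8\epsilon^{1/2}$, Eq.~(\ref{e:l1}) with $d=16\epsilon^{1/2}$ gives $F(\nu)\le C\epsilon$, and $F_{TF}$ obeys the same bound. For $\nu>1$ we can use $F(1)\le F(\nu)\le1$. It remains to compare $F$ with $F_{TF}$ for $8\epsilon^{1/2}\le\nu\le1$. We do this by the smoothing method of Esseen and H\"ormander \cite{Ess,Hor}, with a time cutoff adapted to the depth $\nu$ below the surface.

Convolve $\theta(-u)$ with a normalized Schwartz function whose Fourier transform is supported in $[-1,1]$. Add or subtract a large multiple of $j(u)+j(u-2\pi)$, where $j(u)=u^{-4}\sin^4(u/4)$. This produces functions $\Theta_-\le\theta(-u)\le\Theta_+$ with
\[
|\Theta_\pm(u)-\theta(-u)|\le\frac{C}{(1+|u|)^4},\qquad
\Theta_\pm(u)=\frac12+{\rm P}\!\int_{-1}^1\kappa_\pm(\tau)e^{-i\tau u}\frac{d\tau}{\tau},
\]
where $\kappa_\pm$ are bounded. Let $g(u)=\Theta_\pm((u-\nu)/\eta)$, where $\eta=\epsilon/(t_0\nu)$ and $t_0$ is a small constant. Note that $\eta^2\le C\epsilon$ and $\eta\le C\nu$. By (\ref{e:spec}), ${\cal N}F(\nu)$ lies between the two values of $\langle\phi,g(M)\phi\rangle$.

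Split $\phi=b_1+b_2+b_3$, with
\[
b_1=\phi_{\nu/8},\qquad b_2=\phi_{4\nu}-\phi_{\nu/8},\qquad b_3=\phi-\phi_{4\nu}.
\]
Equation (\ref{e:l2}) with $d'=\epsilon^{1/2}$ gives
\[
|\langle b_1,(1-g(M))b_1\rangle|\le C\epsilon+C(\eta/\nu)^4\nu^2\le C\epsilon .
\]
For a shell $b$ of $b_3$ at depth $d\ge4\nu$, we divide the spectrum at $d/2$ and find
\[
\|\,|g(M)|^{1/2}b\|\le C\epsilon/d+C(\eta/d)^2d\le C\epsilon/d .
\]
Thus $\|\,|g(M)|^{1/2}b_3\|\le C\epsilon/\nu$. Since $\|b_1+b_2\|\le C\nu$, all terms that contain $b_3$ are $O(\epsilon)$. With $b_0=2b_1+b_2$, we are left with
\begin{equation}
\langle\phi,g(M)\phi\rangle=\|b_1\|^2+{\rm Re}\,\langle b_0,g(M)b_2\rangle+O(\epsilon).
\label{e:split}
\end{equation}
The Fourier representation of $g$ gives
\begin{equation}
|\langle b_0,[g(M)-g(a)]b_2\rangle|\le C\int_{|t|\le t_0\nu}
\left|\langle b_0,(e^{-itM/\epsilon}-e^{-ita/\epsilon})b_2\rangle\right|\frac{dt}{|t|}.
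\label{e:ess}
\end{equation}

During these times the wave packet does not reach the surface, and we can propagate it by the WKB method. The problem $\partial_t\Sigma+H(x,\nabla\Sigma)=0$, $\Sigma(0,x)=0$, has a smooth solution for $|x|\le2$ and small $|t|$, with bounds uniform in $\gamma$ and $Q$. Write $\Sigma=-t\sigma(t,x)$. Taylor expansion gives
\begin{equation}
\sigma=a-t(1-\gamma+\gamma a)\,\partial_za+O(t^2).
\label{e:sigma}
\end{equation}
Let $B(t,x)$ solve the transport equation
\[
\partial_tB+\partial_\xi H\cdot\nabla B+\frac12{\rm tr}\left(\partial_\xi^2H\,\nabla^2\Sigma\right)B=0,\qquad B(0,x)=b_2(x),
\]
with the derivatives of $H$ evaluated at $\xi=\nabla\Sigma$. Then $B$ is a smooth factor times $b_2$, carried along a smooth flow of bounded speed. For small $t_0$ it is supported in $\nu/16\le a\le9\nu$, and $|\partial_t^j\partial^\alpha B|\le C\nu^{1/2-j-|\alpha|}$.

In $(i\epsilon\partial_t-H)Be^{i\Sigma/\epsilon}$ the terms of order $\epsilon^0$ and $\epsilon^1$ cancel. The remaining terms, and those from ${\cal R}$, are of size $(\epsilon/\nu)^2\nu^{1/2}$ on a volume $O(\nu)$, and applying $\epsilon\nabla$ does not increase their order. Hence $\|(i\epsilon\partial_t-M)Be^{i\Sigma/\epsilon}\|\le C\epsilon^2/\nu$. Duhamel's formula and $\|b_0\|\le C\nu$ now give
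\begin{equation}
\langle b_0,e^{-itM/\epsilon}b_2\rangle=I(t,t/\epsilon)+O(\epsilon|t|),\qquad
I(t,s)=\int G(t,x)e^{-is\sigma(t,x)}d^3x .
\end{equation}
Here $G=[(1+Y)b_0]^*B$ satisfies $|\partial_t^j\partial^\alpha G|\le C\nu^{1-j-|\alpha|}$. The other term in (\ref{e:ess}) is exactly $I(0,t/\epsilon)$. We distinguish two cases.

If $\nu\le1/20$, then $|\partial_r\sigma|\ge1$ on the support of $G$, and we can use $\sigma$ as the radial coordinate. This gives $I=\int\Gamma(t,u)e^{-isu}du$, where $\Gamma$ is supported in an interval of length $O(\nu)$ and $|\partial_u^j\partial_t\Gamma|\le C\nu^{-j}$. Two integrations by parts yield
\begin{equation}
|I(t,s)-I(0,s)|\le C|t|\,\nu\,(1+\nu|s|)^{-2}.
\label{e:i1}
\end{equation}

If $\nu>1/20$, all derivatives of $G$ are bounded. The function $\sigma(t,\cdot)$ has a single maximum $\sigma_*(t)$, at a point $x_*=O(t)$, and (\ref{e:sigma}) shows that $\sigma_*=1+O(t^2)$. By Taylor's formula, $\sigma_*-\sigma=(x-x_*)\cdot P(x-x_*)$, with a smooth matrix $P(t,x)=1+O(t)$. In the coordinates $X=P^{1/2}(x-x_*)$,
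\[
I(t,s)=e^{-is\sigma_*}\int\tilde G(t,X)e^{is|X|^2}d^3X ,
\]
with $\tilde G$ smooth and compactly supported. By stationary phase, the integral and its $t$-derivative are $O((1+|s|)^{-3/2})$. Therefore
\begin{equation}
|I(t,s)-I(0,s)|\le C(1+|s|)^{-3/2}\left[\,|t|+\min(1,|s|t^2)\right].
\label{e:i2}
\end{equation}

With $s=t/\epsilon$, both (\ref{e:i1}) and (\ref{e:i2}) contribute $O(\epsilon)$ to (\ref{e:ess}). For the last term of (\ref{e:i2}), this follows from the substitution $t=\epsilon^{1/3}\tau$.

We may thus replace $g(M)$ by $g(a)$ in (\ref{e:split}). Dropping $Y$ from the scalar products costs $O(\epsilon\nu)$. Replacing $g(a)$ by $\theta(\nu-a)$ costs $O(\nu\eta)=O(\epsilon)$, because $|b_0b_2|\le C\nu$ and $d^3x=2\pi\sqrt{1-a}\,da$ after the angular integration. In the region $a\le\nu$ we have $b_1^2+b_0b_2=\phi^2$. For both choices of $g$, Eq.~(\ref{e:c3}) then gives
\[
\langle\phi,g(M)\phi\rangle=\int_{a\le\nu}\phi^2+O(\epsilon)=\frac{8\pi}{15}F_{TF}(\nu)+O(\epsilon).
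\]
We conclude that
\begin{equation}
\sup_\nu|F(\nu)-F_{TF}(\nu)|\le C\epsilon\qquad\mbox{for all }k>0 .
\label{e:bound}
\end{equation}
This is the first of our main results. It concerns the exact discrete spectrum, with no smoothing in frequency. The next section shows that the power of $\epsilon$ cannot be improved.

\section{Dynamical Structure Factor at the Thresholds}

Near each threshold, a rescaling $M_\epsilon$ of $M$ approaches a first-order operator $M_0$ that can be diagonalized explicitly. All limits below are taken along an arbitrary sequence with $\epsilon\to0$, on which $k$ may vary.

We use the following form of the Trotter-Kato argument \cite{Kato}. Let $M_0$ be self-adjoint on an $L^2$ space, with no eigenvalues. Let ${\cal D}_0$ be a core for $M_0$, and ${\cal D}_1$ a linear space that contains ${\cal D}_0$ and $M_0{\cal D}_0$. Suppose that linear maps $\iota$, from ${\cal D}_1$ to envelope functions, satisfy
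\begin{equation}
\|\iota\chi\|\to\|\chi\|_2\quad(\chi\in{\cal D}_1),\qquad
\|M_\epsilon\iota\chi-\iota M_0\chi\|\to0\quad(\chi\in{\cal D}_0).
\label{e:tk}
\end{equation}
For non-real $\lambda$ and $\chi'=(M_0-\lambda)\chi$ with $\chi\in{\cal D}_0$, it follows that $(M_\epsilon-\lambda)^{-1}\iota\chi'-\iota\chi\to0$. Such $\chi'$ are dense. Hence, for every $\chi\in{\cal D}_1$, the Stieltjes transform and the total mass of the spectral measure of $\iota\chi$ converge to those of $\chi$. If $\Pi$ and $\Pi_0$ are the projectors of $M_\epsilon$ and $M_0$ on a fixed half-line, then $\|\Pi\iota\chi\|\to\|\Pi_0\chi\|_2$.

The limit of the rescaled $\phi$ is not square integrable, so we need a cutoff $\Lambda$. Suppose that, for some normalization ${\cal A}$ and some $\chi_\Lambda\in{\cal D}_1$,
\begin{equation}
\lim_{\Lambda\to\infty}\ \limsup_{\epsilon\to0}\ \|\Pi(\phi/{\cal A}-\iota\chi_\Lambda)\|=0 .
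\label{e:cut}
\end{equation}
Applying the previous statement to $\chi_\Lambda-\chi_{\Lambda'}$ shows that $\Pi_0\chi_\Lambda$ is a Cauchy family in $L^2$. It follows that
\begin{equation}
\|\Pi\phi\|/{\cal A}\to\lim_{\Lambda\to\infty}\|\Pi_0\chi_\Lambda\|_2 .
\label{e:lim}
\end{equation}
The right side can be computed from the pointwise limit of the eigenfunction expansion of $\chi_\Lambda$, since pointwise and $L^2$ limits agree.

\subsection{The center of the trap}

Put $\ell=(2\epsilon)^{1/3}$, $X=x/\ell$, $M_\epsilon=(M-1)/\ell^2$ and $\iota\chi=\ell^{-3/2}\chi(X)$. On these functions $\xi=O(\ell^2)$ and ${\cal R}=O(\epsilon^2)$. By (\ref{e:H}), $H=1-|x|^2+2\xi_z+O(\ell^4)$ for every $\gamma$. Thus (\ref{e:tk}) holds with
\[
M_0=-i\partial_Z-Z^2-\rho^2,\qquad X=(X_\perp,Z),\qquad\rho=|X_\perp| .
\]
We take ${\cal D}_0={\cal D}_1=C_c^\infty$. This is a core because it is invariant under $e^{-itM_0}$, which is a translation times a smooth phase.

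Take ${\cal A}=\ell^{3/2}$, $\chi_\Lambda=\zeta(|X|^2/\Lambda)$, and let $\Pi$ project on $M_\epsilon>u_0$. Since $\phi=1+O(\ell^2)$ in the core, Eq.~(\ref{e:l3}) with $d=\Lambda\ell^2$ bounds the upper limit in (\ref{e:cut}) by $C\Lambda^{-3/4}$.

At fixed $X_\perp$, the delta-normalized eigenfunction of $M_0$ with eigenvalue $u$ is
\[
(2\pi)^{-1/2}\exp\left\{i\left[(u+\rho^2)Z+Z^3/3\right]\right\}.
\]
Its overlap with $\chi_\Lambda$ tends to $(2\pi)^{1/2}{\rm Ai}(u+\rho^2)$. We square this, integrate over $X_\perp$, and use (\ref{e:lim}) and (\ref{e:c3}). The result is
\begin{eqnarray}
&&1-F(1+\ell^2u_0)=\frac{15\pi}{4}\,\ell^3\int_{u_0}^\infty K(u)\,du+o(\epsilon),
\label{e:Fup}\\
&&K(u)=\int_u^\infty{\rm Ai}^2={\rm Ai}'(u)^2-u\,{\rm Ai}(u)^2 .
\nonumber
\end{eqnarray}
A primitive of $-K$ is $\frac13(2u^2{\rm Ai}^2-2u\,{\rm Ai}'^2-{\rm Ai}\,{\rm Ai}')$. Hence
\begin{equation}
\int_0^\infty K=-\frac13{\rm Ai}(0){\rm Ai}'(0)=\frac{1}{6\sqrt3\,\pi}.
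\label{e:K0}
\end{equation}

\subsection{The surface of the condensate}

Here we assume that $k\ge k_0$ for some fixed $k_0>0$, and constants may depend on $k_0$. Large $k$ is allowed. Put $\ell=2(hk)^{1/2}$, so that $\ell^2$ is comparable to $\epsilon$, and $h\le C\ell^2$. We use the coordinates $s=a/\ell$ and $\hat x=x/|x|$, and write $c=\hat x_z$. The volume element near the surface is $(\ell/2)(1+O(\ell))\,ds\,d\hat x$. Define $M_\epsilon=M/\ell$, $\iota\chi=(2/\ell)^{1/2}\chi(\hat x,s)$, and
\[
M_0=ic\,\partial_s+|s| .
\]
Let ${\cal D}_0$ consist of the smooth functions of compact support, and ${\cal D}_1$ of the Lipschitz ones. The space ${\cal D}_1$ is invariant under
\[
e^{-itM_0}\chi=\chi(\hat x,s+ct)\exp\left(-i\int_0^t|s+ct'|\,dt'\right).
\]
It is therefore a core, and by mollification so is ${\cal D}_0$.

To verify (\ref{e:tk}), note that $\phi^2$ and $W$ are $O(\ell)$ on bounded ranges of $s$. Elliptic estimates for the Gross-Pitaevskii equation on the scale $h\ell^{-1/2}$ give
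\begin{equation}
|(h\partial)^\alpha\phi^2|+|(h\partial)^\alpha W|\le C_\alpha\ell^{1+|\alpha|/2}.
\label{e:strip}
\end{equation}
In this strip $\|b\|\le C(\|b\|_2+\|h\nabla b\|_2)$. Since $h\nabla=O(\ell)$ on $\iota\chi$, the first condition in (\ref{e:tk}) follows.

For the second, write (\ref{e:M}) as
\[
M=\phi^2+k^2Y+\phi^2Y+\frac12Y(k^2Y).
\]
By (\ref{e:c3}) and $\delta=o(\ell)$, we have $\phi^2=\ell s_++o(\ell)$ and $W=\ell s_-+o(\ell)$. On $\iota\chi$ with smooth $\chi$, we have $-2ikh\partial_z=i\ell c\,\partial_s+O(\ell^2)$ and ${\cal T}=O(\ell^2)$. The first two terms of $M$ thus give $\ell M_0+o(\ell)$. By (\ref{e:strip}), each further factor $Y$ or $h\nabla$ gains at least $\ell^{1/2}$. The last two terms are therefore $O(\ell^{3/2})$, and all these errors are $o(\ell)$ in the norm $\|\cdot\|$.

Take ${\cal A}=\ell/\sqrt2$ and $\chi_\Lambda=s_+^{1/2}[\zeta(s/\Lambda)-\zeta(\Lambda s)]$, and let $\Pi$ project on $M_\epsilon\le u_0$. By (\ref{e:c2}),
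\[
\|\phi_{\Lambda\ell}-\phi_{\ell/\Lambda}-{\cal A}\,\iota\chi_\Lambda\|=o(\ell).
\]
Moreover $\|\phi_{\ell/\Lambda}\|\le C\ell/\Lambda$, and (\ref{e:l1}) gives $\|\Pi(\phi-\phi_{\Lambda\ell})\|\le C\ell/\Lambda$ for large $\Lambda$. This proves (\ref{e:cut}).

For $c\ne0$, the delta-normalized eigenfunctions of $M_0$ are
\[
(2\pi|c|)^{-1/2}\exp\left[-i(us-s|s|/2)/c\right].
\]
The squared overlap with $\chi_\Lambda$ tends to $|c|^{1/2}J(u/|c|^{1/2})$, where
\begin{equation}
J(u)=\frac{1}{2\pi}\left|\int_0^\infty s^{1/2}e^{i(s^2/2-us)}ds\right|^2
=\frac18\left|D_{-3/2}(e^{3\pi i/4}u)\right|^2 .
\label{e:J}
\end{equation}
The oscillatory integral is evaluated by the rotation $s=e^{i\pi/4}v$, which turns it into the standard representation of the parabolic cylinder function $D_{-3/2}$. Equation (\ref{e:lim}) now gives
\begin{equation}
F(\ell u_0)=\frac{15}{4}\,\ell^2\int_0^1c\,dc\int_{-\infty}^{u_0/\sqrt c}J(u)\,du+o(\epsilon).
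\label{e:Flow}
\end{equation}
Using the rotated contour, and then polar coordinates in the $(v,v')$ plane, we find
\begin{eqnarray}
\int_{-\infty}^0J&=&\frac{1}{2\pi}\int_0^\infty\!\!\int_0^\infty
\sqrt{vv'}\;e^{-(v^2+v'^2)/2}\,\frac{v+v'}{\sqrt2\,(v^2+v'^2)}\,dv\,dv'
\nonumber\\
&=&\frac{\Gamma(5/4)\Gamma(3/4)}{2\pi\sqrt2}=\frac18 .
\label{e:J0}
\end{eqnarray}

\subsection{The line shapes}

Equations (\ref{e:Fup}) and (\ref{e:Flow}) show that, near the thresholds, $p_{TF}$ in (\ref{e:tf}) must be replaced by
\begin{eqnarray}
p_+(\nu)&=&\frac{15\pi}{4}\,\ell_+\,K\!\left(\frac{\nu-1}{\ell_+^2}\right),\qquad\ell_+=(2\epsilon)^{1/3},
\label{e:up}\\
p_-(\nu)&=&\frac{15}{4}\,\ell_-\int_0^1\sqrt c\;J\!\left(\frac{\nu}{\ell_-\sqrt c}\right)dc,\qquad\ell_-=2(hk)^{1/2}.
\label{e:low}
\end{eqnarray}
In any fixed interval of the scaled frequency, $(\nu-1)/\ell_+^2$ or $\nu/\ell_-$, these formulas give the weight of the exact spectrum up to $o(\epsilon)$. The weight itself is of order $\epsilon$. By (\ref{e:K0}) and (\ref{e:J0}), the fractions of the $f$-sum that lie where (\ref{e:tf}) predicts no signal are
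\begin{equation}
1-F(1)=\frac{5}{4\sqrt3}\,\epsilon+o(\epsilon),\qquad
F(0)=\frac{15}{16}\,hk+o(\epsilon).
\label{e:weights}
\end{equation}
The statements about the upper threshold are uniform in $k>0$, and those about the lower threshold are uniform in $k\ge k_0$. Equations (\ref{e:up})--(\ref{e:weights}) are our second main result. Combined with (\ref{e:bound}), they give
\begin{equation}
\left[\frac{5}{4\sqrt3}-o(1)\right]\epsilon\ \le\ \sup_\nu|F-F_{TF}|\ \le\ C\epsilon ,
\label{e:sharp}
\end{equation}
uniformly in the momentum transfer.

Both profiles join the Thomas-Fermi line, because $K(u)\sim|u|^{1/2}/\pi$ as $u\to-\infty$ and $J(u)\sim u$ as $u\to+\infty$. On the forbidden sides they differ. The function $K$ falls faster than exponentially, whereas $J(u)\sim1/(8|u|^3)$, so that $p_-$ has the tail $\frac52(hk)^2|\nu|^{-3}$.

Airy profiles at an extremum of a local transition frequency are familiar from collisional line broadening \cite{SW}, and Airy corrections also appear in molecular absorption spectra \cite{HE}. The function $K$ is the edge density of the Gaussian unitary ensemble \cite{TW}. For $k\gg1$, the two operators $M_0$ are local forms of the eikonal approximation of Ref.~\cite{Zam}. The derivation above controls that approximation at the thresholds and removes the restriction $E_r\gg\mu$.

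\section{Discussion of Limits of Validity}

Equation (\ref{e:sharp}) makes the two conditions of Ref.~\cite{Zam} quantitative. When $1/qR$ and $1/{\cal B}$ are small, the error of the quasi-homogeneous formula is of the order of their sum. At a given condensate size, this sum is smallest for $E_r=\mu$. For a spherical trap with $\mu=20\,\omega_q$ and $E_r=\mu$, the leading terms of (\ref{e:weights}) place $3.6\%$ of the $f$-sum above the Thomas-Fermi line and $2.3\%$ below it.

The results also settle how coarse the energy resolution must be. In the interior of the line, (\ref{e:bound}) shows that the relative error is small in any window with $\Delta\nu\gg\epsilon$. For $k$ of order one or smaller, this means $\Delta\omega\gg\omega_q$, which confirms the estimate of Ref.~\cite{TT}.

That reference expected the same resolution to suffice at the center of the trap, and gave no finite estimate at the surface. We find that the required widths are, respectively,
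\[
\Delta\omega_+=\omega_q\,\frac{1+k^2}{\sqrt{2+k^2}}\,(2\epsilon)^{-1/3},\qquad
\Delta\omega_-=\omega_q\,(qR)^{1/2},
\]
the second for $k\ge k_0$. Both are much larger than $\omega_q$. In a window of this width at a threshold, the relative error of (\ref{e:tf}) does not tend to zero, by (\ref{e:up}) and (\ref{e:low}). In a much wider window it does, by (\ref{e:bound}). At fixed $k$ the widths scale as $\mu^{1/3}\omega_q^{2/3}$ and $\mu^{1/2}\omega_q^{1/2}$.

Finally, we note the restrictions. The results concern the one-quasi-particle response in Bogoliubov theory, so they do not include damping or scattering from the thermal cloud. We have not evaluated $C$, nor given a rate for the $o(\epsilon)$ remainders. The constants depend on the trap anisotropy, so the limit of a very elongated condensate, with its resolved radial branches \cite{Stein}, is not covered. For $k\to0$, Eqs.~(\ref{e:up}) and (\ref{e:sharp}) remain valid, but we have not established the shape (\ref{e:low}) of the lower threshold in that limit.

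\end{document}
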